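\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sg}{\sqrt{-\gamma}}

\begin{document}
\title{Traceless Holographic Stress Tensor for Kerr-AdS Black Holes
in All Dimensions and the Local IR-UV Connection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In every even boundary dimension we construct a finite local counterterm for
which the holographic stress tensor of all Kerr-AdS black holes is conserved
and traceless on the Boyer-Lindquist boundary. The counterterm does not depend
on the mass or on the rotation parameters, and with it the IR-UV connection
holds point by point. We then show that all schemes with a traceless stress
tensor give the same Casimir energy. It is independent of the rotation, and we
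compute it.
\end{abstract}
\newpage

The AdS/CFT correspondence \cite{adscft} identifies the on-shell action of
$(d+1)$-dimensional gravity with the generating functional of a conformal
field theory (CFT) on the boundary. The action diverges, and to renormalize it
one must select a metric $\gamma_{ab}$ in the boundary conformal class. For
even $d$ the result depends on this choice. The logarithmic infrared (IR)
divergence of the bulk volume then reproduces the trace anomaly \cite{hs},
which is an ultraviolet (UV) effect. This is one of the sharpest instances of
the IR-UV connection \cite{sw}.

The renormalized stress tensor \cite{bk,dhss} is defined only up to finite
local counterterms. These cannot change the coefficient of the Euler density
in the anomaly \cite{ds}. They do change the value of the trace on a given
background, and they change the Casimir energy \cite{hh,assel}.

Kerr-AdS black holes \cite{hht,glpp} pose a puzzle in this setting. In
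Boyer-Lindquist coordinates the bulk volume element has no logarithmic term,
yet the standard stress tensor on the corresponding boundary, the rotating
Einstein universe, has a trace. Awad and Johnson \cite{aj1} found this for the
singly rotating five-dimensional solution. They noticed that the trace is
proportional to $\Box R$, so that an $R^2$ counterterm removes it, but they
abandoned this remedy in a note added. They later treated two rotation
parameters in five dimensions and one in seven \cite{aj2,aj3}. There too they
found that the trace is a combination of total derivative terms, but they
regarded it as an irremovable breaking of conformal invariance.

Ho \cite{ho} objected that the proportionality to $\Box R$ is a feature of one
geometry, and that counterterms should not be switched on and off with the
background. He proposed instead to add to the stress tensor a multiple of
$\gamma^{ab}$ built from the radial lapse, and concluded that the IR-UV
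connection fails locally. That proposal has a serious cost. The only multiple
of $\gamma^{ab}$ that removes the trace is $-\gamma^{ab}T^c{}_c/d$. The
resulting tensor has divergence $-\nabla^bT^c{}_c/d$, which is not zero for
the singly rotating five-dimensional solution.

The trace also affects the thermodynamics. The standard Casimir energy depends
on the rotation parameters \cite{aj3,dm,oo}, and the first law acquires an
anomalous term \cite{ps}. This can be avoided by changing the boundary metric
\cite{gpp2,awad}, or by a boundary term which is not an ordinary change of
scheme \cite{mcnees}.

In this paper we show that the coincidence seen in \cite{aj1,aj2,aj3} extends
to every even $d$ and to arbitrary rotation parameters. One explicit
counterterm, fixed once for each $d$, removes the trace for the whole Kerr-AdS
family. The new stress tensor comes from a covariant action, so it is
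conserved. We also show that tracelessness determines the Casimir energy. For
odd $d$ there is no anomaly, so we take $d=2n\geq4$. The AdS radius is set to
one.

The general Kerr-AdS solution has a mass parameter $m$ and $n$ rotation
parameters $a_i$, with $\Xi_i=1-a_i^2>0$. Its Boyer-Lindquist boundary metric
is \cite{gpp2}
\be\label{bl}
\gamma=-W dt^2+\sum_{i=1}^n\frac{d\mu_i^2+\mu_i^2d\phi_i^2}{\Xi_i}
-\frac1W\Big(\sum_{i=1}^n\frac{\mu_id\mu_i}{\Xi_i}\Big)^2,\qquad
W=\sum_{i=1}^n\frac{\mu_i^2}{\Xi_i},
\ee
where $\sum\mu_i^2=1$. It is conformally flat, and the Killing vector
$\partial_t+\sum a_i\partial_{\phi_i}$ has squared norm $-1$. These are the
only two properties that we need in order to remove the trace.

As a reference scheme we drop the divergent terms of the action with a
Fefferman-Graham cutoff. This gives $S_0=-(d/8\pi G)V_{ren}$, where $V_{ren}$
is the renormalized volume. On a conformally flat boundary the trace is then
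\cite{hs,graham,ss}
\be\label{v}
T^a{}_a=-\frac{d}{8\pi G}\,v,\qquad
v=[z^n]\det\Big(\delta^a_b-\frac z2P^a{}_b\Big),
\ee
a multiple of the Euler density. Here $[z^n]$ extracts the coefficient of
$z^n$, $P_{ab}=(R_{ab}-J\gamma_{ab})/(d-2)$ is the Schouten tensor, and
$J=R/(2d-2)$ is its trace.

By a {\it counterterm} we mean a linear combination $F$, with numerical
coefficients, of complete contractions of the curvature and its covariant
derivatives, having $d$ derivatives of the metric in total. It defines the
scheme
\be\label{scheme}
S_F=S_0-\frac{d}{8\pi G}\int d^dx\sg\,F,\qquad
T_F^{ab}=\frac2\sg\frac{\delta S_F}{\delta\gamma_{ab}} .
\ee
Every $T_F^{ab}$ is conserved. If $\delta\int\sg F=\int\sg\,\omega\,{\cal E}[F]$
under $\delta\gamma_{ab}=2\omega\gamma_{ab}$, then the trace of $T_F^{ab}$ is
given by (\ref{v}) with $v$ replaced by $v+{\cal E}[F]$. Our two main results
are the following.

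\medskip\noindent
(A) {\it For each $n$, the counterterm $F_*$ in (\ref{Fstar}) makes the stress
tensor traceless on every conformally flat boundary with a unit timelike
Killing vector. In particular it does so for all Kerr-AdS black holes.}

\medskip\noindent
(B) {\it Let $F$ be any counterterm that makes the stress tensor traceless on
all the metrics (\ref{bl}). Then for all $a_i$ the Casimir energy is
\be\label{Estar}
E_*=\frac{(-1)^n\,\Omega_{d-1}}{8\pi G\,(n+1)},
\ee
where $\Omega_{d-1}$ is the volume of the unit $(d-1)$-sphere. The angular
momenta are the usual ones, and the first law holds with no anomalous term.}
\medskip

We begin with some standard null cone geometry (see, e.g., \cite{cg}). Locally,
a conformally flat metric is induced by a map $X$ into the null cone of
$\mathbb R^{d,2}$, and a Weyl transformation is $X\to e^\omega X$. Put
$e_a=\partial_aX$. Let $Y$ be the null vector with $Y\cdot X=1$ and
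$Y\cdot e_a=0$. Then
\be\label{frame}
\nabla_ae_b=-P_{ab}X-\gamma_{ab}Y,\qquad \partial_aY=P_a{}^be_b,\qquad
e^a\otimes e_a+X\otimes Y+Y\otimes X=1 .
\ee
For an operator $N$ on $\mathbb R^{d,2}$ we write $\av N=X\cdot NX$.

At each point we define a symmetric operator $Q$ by its matrix elements,
\be\label{Q}
\begin{gathered}
X\cdot QX=1,\qquad X\cdot Qe_a=0,\qquad X\cdot QY=\xi\equiv-\frac{J}{d+2},\\
e_a\cdot Qe_b=P_{ab}+\xi\gamma_{ab},\qquad e_a\cdot QY=\partial_a\xi,\qquad
Y\cdot QY=\frac{P^{ab}P_{ab}-\Box\xi}{d}.
\end{gathered}
\ee
It is traceless and satisfies $QX=Y+\xi X$. This is an instance of the
prolongation familiar from tractor calculus.

We call a metric {\it quadric} if $\av{Q_0}=1$ for some constant symmetric
$Q_0$. Since $X$ is null, we may take $Q_0$ traceless. Differentiating
$\av{Q_0}=1$ twice with (\ref{frame}) gives $X\cdot Q_0e_a=0$ and
$e_a\cdot Q_0e_b=P_{ab}+(X\cdot Q_0Y)\gamma_{ab}$, and $\tr Q_0=0$ fixes
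$X\cdot Q_0Y=\xi$. The gradient and the Laplacian of this last relation give
the remaining two entries of (\ref{Q}). Thus on a quadric metric $Q=Q_0$ is
constant.

For any conformally flat metric we introduce the power series in $z$
\be\label{series}
H=(1-zQ)^{-1},\quad B=H^{1/2},\quad D=\sqrt{\det(1-zQ)},\quad
h=\av{QH}=\frac{\av H}{z},
\ee
and the scalar
\be\label{A}
{\cal A}=[z^n]\,Dh .
\ee
We shall construct $F_*$ so that
\be\label{goal}
v+{\cal E}[F_*]={\cal A}\qquad\mbox{on every quadric metric.}
\ee

Let us first see that (\ref{goal}) implies (A). By Liouville's theorem, a
Killing vector comes from a constant antisymmetric operator $\Lambda$, and its
squared norm is $(\Lambda X)^2=-\av{\Lambda^2}$. If this equals $-1$, the
metric is quadric, with $Q=\Lambda^2-c$ for a constant $c$. The characteristic
polynomial of $\Lambda$ is even, so we may write it as
$\det(\lambda-\Lambda)=s(\lambda^2-c)$ with $s$ monic of degree $n+1$. Then
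$\det(x-Q)=s(x)^2$, and $s(Q)=0$ by the Cayley-Hamilton theorem. Hence
\be
DH=z^n\,\frac{s(x)-s(Q)}{x-Q}\bigg|_{x=1/z}
\ee
is a polynomial in $z$ of degree at most $n$. So $Dh=\av{DH}/z$ has degree at
most $n-1$, and ${\cal A}=0$.

The counterterm $F_*$ has three parts. The first is the finite part of the
volume between two cutoff surfaces. A timelike vector $p$ defines the point
$p/\sqrt{-p^2}$ of AdS. If $p$ depends on $x^a$ and on a further parameter,
with derivative $\delta$, the AdS volume form has the component
\be\label{vol}
\Theta_p(\delta)=
\frac{\det(p,\delta p,\partial_1p,\dots,\partial_dp)}{(-p^2)^{n+1}},
\ee
where the orientation is fixed by $\det(X,Y,e_1,\dots,e_d)=\sg$. Consider
\be
p_0=X-\frac z2Y,\qquad p_1=B^{-1}X,\qquad p_\tau=(1-\tau)p_0+\tau p_1 .
\ee
Both $p_0$ and $p_1$ have square $-z$, and $p_0$ gives the Fefferman-Graham
coordinates. Since $p_1-p_0=O(z)$, we have $-p_\tau^2=z(1+O(z))$. Therefore
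$\Theta_{p_\tau}$ is a Laurent series in $z$ whose coefficients are polynomial
in $\tau$, and we may define
\be\label{F1}
\sg\,F_1=[z^0]\int_0^1d\tau\,\Theta_{p_\tau}(\partial_\tau).
\ee

From now on $\delta$ is a Weyl variation of compact support about a quadric
metric, $\delta X=\omega X$, and $\simeq$ means equality up to a total
derivative. Put $M=\delta Q$. This is a symmetric operator which depends on
the point, and $\av Q=1$ gives
\be\label{Mw}
\av M=-2\omega .
\ee
A dot will denote the derivative of a function of $Q$ in the direction $M$,
and a prime the derivative in $z$. For example $\dot H=zHMH$ and
$\dot D=-\frac z2D\tr(HM)$.

The volume form is closed, so
$\delta(\sg F_1)\simeq[z^0]\big(\Theta_{p_1}(\delta)-\Theta_{p_0}(\delta)\big)$.
For $p_0$ we use $\partial_ap_0=(\delta_a^b-\frac z2P_a{}^b)e_b$ and the fact
that $\delta Y+\omega Y$ is a combination of the $e_a$. This gives
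$\Theta_{p_0}(\delta)=\sg\,\omega z^{-n}\det(1-\frac z2P)$.

For $p_1$ put $C=B^{-1}$. Since $Q$ is constant, $\partial_ap_1=Ce_a$, while
$\delta p_1=\omega p_1+\dot CX$. Taking the factor $\det C=D$ out of
(\ref{vol}) leaves $\Theta_{p_1}(\delta)=\sg\,z^{-n-1}D\av{B\dot C}$. Moreover
$2\av{B\dot C}=\av{B(\dot CC+C\dot C)B}=-z\av{BMB}$. Therefore
\be\label{dF1}
\frac{\delta(\sg F_1)}{\sg}\simeq-\omega v-\frac12[z^n]\,D\av{BMB}.
\ee

To simplify the last term we need some divergence identities. Let ${\cal V}(X)$
be a polynomial vector field on $\mathbb R^{d,2}$, homogeneous of degree $j$,
with $X\cdot{\cal V}=0$ identically. Then $\partial_X{\cal V}=j{\cal V}$ and
$X\cdot\partial_Y{\cal V}=-Y\cdot{\cal V}$, where $\partial_X$ and
$\partial_Y$ are directional derivatives. Also
$Y\cdot{\cal V}=X\cdot Q{\cal V}$. So (\ref{frame}) gives
\be\label{div}
\nabla_a(e^a\cdot{\cal V})=\partial\cdot{\cal V}-(d+j-1)\,X\cdot Q{\cal V},
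\ee
where $\partial\cdot{\cal V}$ is the divergence in $\mathbb R^{d,2}$. We apply
this to three vectors that are linear in $M$,
\be\label{UV}
\begin{gathered}
U_B^a=\frac1d\,e^a\cdot[B,\dot B]X,\qquad
U_H^a=\frac1d\,e^a\cdot[H,\dot H]X,\\
V^a=e^a\cdot\big(\av H\,HMX-\av{HM}\,HX\big).
\end{gathered}
\ee
We write ``$\dv$'' for the divergence computed as if $M$ were constant. It is
an algebraic expression in $M$. The derivatives of $M$ will be restored at the
end.

Put $k=\av{MH}$. Differentiating $[Q,B]=0$ gives $[Q,\dot B]=[B,M]$, and so
$[Q,[B,\dot B]]=[B,[B,M]]$. The operator $[B,\dot B]$ is antisymmetric, so
(\ref{div}) with $j=1$ yields $\dv U_B=-\frac12\av{[B,[B,M]]}$. The same holds
with $H$ in place of $B$. Using $B^2=H$ and $H^2=(zH)'$, we obtain
\be\label{dU}
\dv U_B=\av{BMB}-k,\qquad \dv U_H=\av{HMH}-(zk)' .
\ee
For the cubic field in $V^a$, the relation $zQH=H-1$ gives
$X\cdot Q{\cal V}=-\av Mh$. Hence
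\be
\dv V=\tr(HM)\av H-k\tr H+\av{MH^2}-\av{HMH}+(d+2)\av Mh .
\ee
Since $\tr H=2(n+1)-2zD'/D$, this is the same as
\be\label{dV}
(n+1)\av MDh=\dot Dh+(n+1)Dk-zD'k+\frac D2\dv(V+U_H).
\ee

The Weyl variation of $\sg\,h$ is $\sg\,(\av{HMH}-(n+1)\av Mh)$, by
(\ref{Mw}). Combining this with (\ref{dU}) and (\ref{dV}), we find
\be\label{dDh}
\frac{\delta(\sg\,Dh)}{\sg}=(z\partial_z-n)(Dk)+\frac D2\dv(U_H-V).
\ee
The second part of the counterterm is built from
\be\label{F2}
F_2=[z^n]\,Dh\ln D .
\ee
The operation $[z^n](z\partial_z-n)$ annihilates every power series, so
$[z^n]\ln D\,(z\partial_z-n)(Dk)=-[z^n]zD'k$. From (\ref{dDh}) we then get
\be
\frac{\delta(\sg F_2)}{\sg}
=[z^n]\Big\{\dot Dh-zD'k+\frac12D\ln D\,\dv(U_H-V)\Big\}.
\ee
The first two terms are those that appear in (\ref{dV}). We eliminate them and
use (\ref{Mw}), (\ref{dF1}) and (\ref{dU}). The terms $[z^n]Dk$ cancel in the
combination
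\be\label{comb}
\frac1\sg\,\delta\Big[\sg\Big(F_1-\frac{F_2}{d+2}\Big)\Big]
\simeq\omega({\cal A}-v)+\dv Z(M),
\ee
where
\be\label{Z}
Z^a(M)=\frac12[z^n]\,D\left\{
\frac{(1+\ln D)V^a+(1-\ln D)U_H^a}{d+2}-U_B^a\right\}.
\ee

The last term of (\ref{comb}) is not yet a total derivative, because $M$
depends on the point. The true divergence is
$\nabla_aZ^a(M)=\dv Z(M)+Z^a(\partial_aM)$. But $\partial_aQ$ vanishes on the
background, so the missing term $\sg\,Z^a(\partial_aM)$ is exactly the
variation of $\sg\,Z^a(\partial_aQ)$. It follows that
\be\label{Fstar}
F_*=F_1-\frac{F_2}{d+2}+Z^a(\partial_aQ)
\ee
satisfies (\ref{goal}).

It remains to check that $F_*$ is a counterterm in our sense. By (\ref{frame})
and (\ref{Q}), the matrix elements of $Q$ and $\partial_aQ$ in the frame
$(X,e_a,Y)$ are universal polynomials in $P_{ab}$ and its covariant
derivatives. Each term of (\ref{Fstar}) is a finite sum of complete
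contractions of these. A constant rescaling $X\to\lambda X$ sends
$Y\to Y/\lambda$ and $Q\to Q/\lambda^2$. If we also send $z\to\lambda^2z$, all
the series above are invariant, so $F_*\to\lambda^{-d}F_*$. Thus $F_*$ has $d$
derivatives. We use the same polynomial to define $F_*$ on arbitrary metrics.
The freedom in this extension does not affect (\ref{goal}), since a Weyl
variation preserves conformal flatness. This completes the proof of (A).

We can now return to the IR-UV connection. On a quadric metric, the calculation
of $\Theta_{p_1}(\delta)$ applies equally to $\partial_z$ in place of
$\delta$. The bulk volume elements of the two foliations are
\be\label{logs}
\sg\,\det\Big(1-\frac z2P\Big)\frac{dz}{2z^{n+1}}\quad\mbox{for }p_0,
\qquad
\sg\,Dh\,\frac{dz}{2z^{n+1}}\quad\mbox{for }p_1 .
\ee
The coefficients of the divergence $\ln(1/\sqrt z)$ are $v$ and ${\cal A}$,
respectively. It is known that such a local coefficient depends on the
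regulator, although its integral does not \cite{gw}. Equation (\ref{goal})
says more: {\it in the scheme $F_*$, on every quadric boundary, the trace
equals at each point the logarithmic coefficient of the bulk Lagrangian in the
foliation $p_1$.}

For Kerr-AdS this foliation is the Boyer-Lindquist one. Indeed, with a complex
coordinate on each of $n+1$ planes, the first of them timelike, the metric
(\ref{bl}) is induced by
\be\label{XK}
X=\big(\sqrt W e^{it},\ \mu_ie^{i\phi_i}/\sqrt{\Xi_i}\big).
\ee
The operator $Q$ acts on the $A$-th plane as a number $q_A$, $A=0,\dots,n$,
where
\be\label{qA}
q_i-q_0=\Xi_i,\qquad \sum_{A=0}^nq_A=0 .
\ee
If we put $1/z=r^2+1+q_0$, the components of $p_1/\sqrt z$ have squared moduli
$(1+r^2)W$ and $(r^2+a_i^2)\mu_i^2/\Xi_i$. These are the Boyer-Lindquist
coordinates of the $m=0$ solution. So the puzzle of \cite{aj1,ho} comes from
comparing the logarithm of the foliation $p_1$ with the trace in the scheme
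that belongs to $p_0$.

We turn to (B). The charges on a slice $\Sigma$ of constant $t$ are
$E=-\int_\Sigma\sg\,T^t{}_t$ and ${\cal J}_i=\int_\Sigma\sg\,T^t{}_{\phi_i}$.
The part of the stress tensor that depends on $m$ is traceless, Weyl covariant
and independent of $F$. Its charges may therefore be computed on the static
Einstein universe. They are the mass ${\cal M}$ and the angular momenta of
\cite{gpp1}, which obey $d{\cal M}=TdS+\sum\Omega^id{\cal J}_i$
\cite{gpp1,ps,gpp2}. So only the case $m=0$ has to be studied.

Let $L$ be the action $S_F$ of this solution per unit time, and let $\eta$ be
$\partial_t$ or $\partial_{\phi_i}$. The bulk diffeomorphism generated by
$t\eta$ preserves stationarity and regularity, and it changes $L$ by
$\eta^tL$. It also changes $\gamma_{ab}$ by $2\partial_{(a}t\,\eta_{b)}$, so
the same change equals $\int_\Sigma\sg\,T^t{}_b\eta^b$. Thus in every scheme
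the vacuum has no angular momentum, and its energy is\footnote{The note added
to \cite{aj1} reports that the $R^2$ term keeps the energy and changes the
angular momentum. We find the opposite. An $R^2$ term shifts the energy already
on the static Einstein universe \cite{assel}.}
\be\label{E0}
E_0=-L=\frac{d}{8\pi G}\Big(V_{ren}+\int_\Sigma\sg\,F\Big),
\ee
with $V_{ren}$ now taken per unit time.

In the coordinates $\hat\mu_i=\mu_i/\sqrt{W\Xi_i}$, the metric (\ref{bl}) is
$W$ times the static Einstein universe, with $1/W=\sum\Xi_i\hat\mu_i^2$. A
change of the $a_i$ is therefore a stationary Weyl transformation, under which
$\delta E_0=-\int_\Sigma\sg\,\omega\,T^a{}_a$. In a traceless scheme $E_0$ is
then constant, and $E={\cal M}+E_0$ obeys the ordinary first law.

For $F_*$ we evaluate the constant at $a_i=0$. There $q_i=q\equiv1/(n+1)$ and
$q_0=q-1$. The surface $p_1$ lies at $r^2=1/z-q$ and encloses the volume
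$\Omega_{d-1}r^{2n}/2n$. By (\ref{F1}), the constant term of this volume is
\be\label{Vell}
V_{ren}+\int_\Sigma\sg\,F_1=\Omega_{d-1}\frac{(-q)^n}{2n}.
\ee
Next, $D=(1-q_0z)(1-qz)^n$ and $Dh=(1-qz)^{n-1}$. By differentiating in $y$
one verifies that $[z^n](1-qz)^{n-1}\ln(1-yz)=((-q)^n-(y-q)^n)/n$. Hence
\be\label{F2val}
F_2=\frac{(n+1)(-q)^n-(-1)^n}{n}.
\ee
The last term of (\ref{Fstar}) vanishes, since $Q$ is constant. When
(\ref{Vell}) and (\ref{F2val}) are inserted in (\ref{E0}), the terms $(-q)^n$
cancel and we obtain $E_0=E_*$.

To show that no other traceless scheme gives another constant, we derive a sum
rule that holds in every scheme. Let $F$ be arbitrary and put $f=F-F_*$, so
that $E_0=E_*+(d/8\pi G)\int_\Sigma\sg f$. On a quadric metric we have
$\xi=\av{Q^2}/2$, $Y=QX-\xi X$ and $P_{ab}=e_a\cdot Qe_b-\xi\gamma_{ab}$.
Repeated use of (\ref{frame}) then expresses $f$ as a polynomial in
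$m_j=\av{Q^j}$ and $t_j=\tr Q^j$. For (\ref{XK}) these are
\be
m_j=\sum_Aq_A^jw_A,\qquad t_j=2\sum_Aq_A^j,\qquad
w_0=-W,\quad w_i=\frac{\mu_i^2}{\Xi_i}.
\ee
So $f$ is a polynomial which is symmetric under permutations of the $n+1$
pairs $(q_A,w_A)$.

The map of spheres $\hat\mu_ie^{i\phi_i}\mapsto\mu_ie^{i\phi_i}$ has Jacobian
$W^n\prod\Xi_i$, and the round measure is uniform in the $\mu_i^2$. Therefore
$\int_\Sigma\sg f=\Omega_{d-1}I_0$, where for distinct $q_A$ we define
\be\label{IA}
I_A=\frac{\mbox{mean value of $f$ on }\Delta_A}{\prod_{A'\neq A}(q_{A'}-q_A)} .
\ee
Here $\Delta_A$ is the simplex in $w$-space with the $n$ vertices
$(\epsilon_{A'}-\epsilon_A)/(q_{A'}-q_A)$, $A'\neq A$, and the $\epsilon_A$
are the coordinate vectors. In particular $E_0$ is a rational function of the
$q_A$, and $I_A$ is obtained from $I_0$ by exchanging $q_0$ and $q_A$.

We claim that $\sum_AI_A=0$ for every polynomial in $w$. It suffices to take
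$(\sum l_Aw_A)^N$ with generic $l_A$, since such powers span all polynomials.
The linear form takes the values $l_{AA'}=(l_{A'}-l_A)/(q_{A'}-q_A)$ at the
vertices of $\Delta_A$. The Hermite-Genocchi formula for divided differences
gives
\be\label{HG}
I_A=\frac{N!\,(n-1)!}{(N+n-1)!}\sum_{A'\neq A}
\frac{l_{AA'}^{N+n-1}}{q_{A'}-q_A}
\prod_{A''\neq A,A'}\frac1{l_{AA'}(q_{A''}-q_A)-(l_{A''}-l_A)} .
\ee
Both $l_{AA'}$ and each factor of the product are symmetric under
$A\leftrightarrow A'$, while $q_{A'}-q_A$ is antisymmetric. The terms of
$\sum_AI_A$ therefore cancel in pairs. We conclude that in every scheme
\be\label{sum}
\sum_{A=0}^nE_0\big|_{q_0\leftrightarrow q_A}
=\frac{(-1)^n\,\Omega_{d-1}}{8\pi G},
\ee
as an identity between rational functions.\footnote{The exchange
$q_0\leftrightarrow q_j$ sends $\Xi_j\to-\Xi_j$ and $\Xi_i\to\Xi_i-\Xi_j$ for
$i\ne j$. Up to a common factor, on which $E_0$ does not depend, this is the
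inversion $a_j\to1/a_j$, $a_i\to a_i/a_j$ of \cite{clp}.} If $E_0$ is
constant, (\ref{sum}) forces $E_0=E_*$. This proves (B). The same argument
shows that two schemes with the same trace on all the metrics (\ref{bl}) have
the same Casimir energy.

In low dimensions we can find short counterterms with the property
(\ref{goal}) and compare with published results. Expanding (\ref{v}) and
(\ref{A}) on a quadric metric gives\footnote{One uses $J=-(n+1)m_2$,
$\det(1-z(P+\xi))=D^2h$, $\Box m_j=2t_j-2(d+2)(m_{j+1}-m_2m_j)$ and
$(\nabla m_2)^2=4(m_4-2m_2m_3+m_2^3)$, all of which follow from (\ref{frame})
and (\ref{Q}). For $d=4$, ${\cal A}=m_3-t_2/4$. For $d=6$,
${\cal A}=m_4-m_2t_2/4-t_3/6$ and
$v=m_4/8+m_2m_3/4+5m_2^3/8-3m_2t_2/16-t_3/24$, so that
${\cal A}-v=-\Box(m_3/16+m_2^2/64)$.}
\be
{\cal A}-v=\frac{\Box J}{48}\quad(d=4),\qquad
{\cal A}-v=-\frac{\Box^2J+5\,\Box(J^2)}{1024}\quad(d=6).
\ee
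Since $\delta J=-2\omega J-\Box\omega$, these are the Weyl variations of
\be\label{low}
F=-\frac{J^2}{96}\quad(d=4),\qquad
F=\frac{J^3}{768}-\frac{(\nabla J)^2}{2048}\quad(d=6).
\ee
The first adds $(8\pi G)^{-1}\int\sg\,R^2/864$ to the action, and $1/864$ is
the coefficient found in \cite{aj1}.

On the metrics (\ref{bl}) one has $J=2\sum\Xi_i-(n+1)\sum\Xi_i\mu_i^2$, so the
contribution of (\ref{low}) to (\ref{E0}) is an elementary integral. We add it
to the Casimir energies computed in \cite{aj3}, where the trace is (\ref{v}).
For $d=4$ with two rotation parameters, and for $d=6$ with one, the sums are
\be
\begin{gathered}
\frac{\pi(\Xi_1^2+\Xi_2^2+7\Xi_1\Xi_2)}{96G\,\Xi_1\Xi_2}
-\frac{\pi(\Xi_1^2+\Xi_2^2-\Xi_1\Xi_2)}{96G\,\Xi_1\Xi_2}=\frac{\pi}{12G},\\
-\frac{\pi^2(a^6+5a^4+50\Xi)}{1280G\,\Xi}
+\frac{\pi^2(a^6+5a^4+10\Xi)}{1280G\,\Xi}=-\frac{\pi^2}{32G}.
\end{gathered}
\ee
In each line the first term is from \cite{aj3}. The rotation drops out, and
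both results agree with (\ref{Estar}). For ${\cal N}=4$ super Yang-Mills
theory, with $G=\pi/2N^2$, the Casimir energy in a traceless scheme is $N^2/6$
in place of the familiar static value $3N^2/16$.

We close with the meaning of these results for the dual theory. Since $F_*$ is
local and contains no black hole parameter, it can be added once to the CFT
generating functional as well as to the bulk action. The two traces then vanish
together on every Kerr-AdS boundary, so a traceless stress tensor requires no
failure of the IR-UV connection. The Euler coefficient is unchanged, and on a
sphere, for example, the integrated trace keeps its usual value. The anomaly
also remains visible on the Kerr-AdS boundaries themselves: by (\ref{sum}), no
counterterm makes the Casimir energy vanish for all rotations. We have not
classified the traceless schemes. They all give the same charges, but we do not
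claim that for $d\geq6$ they give the same local stress tensor.

\end{document}
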